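# Model-Independent Imprints of the Metrically-coupled Dilaton in Inflationary Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constraints from inflation on scalar-tensor gravity are derived without choosing an inflaton potential or a model of reheating. For any coupling function the homogeneous dilaton follows an exact gradient flow. When matter is no stiffer than radiation, the duration of this flow lies between two optimal multiples of $\ln(H_*/H_0)$, where $H_*$ is the Hubble rate at which our present horizon exited during inflation. For a quadratic coupling of negative curvature $\beta$, this yields a lower bound on the microwave background quadrupole that the inflaton cannot cancel. For $H_*=10^{13}$ GeV we find $\beta>-0.049$ for every present coupling strength, including zero, and $\beta>-0.15$ without assuming a vacuum initial state. With the Cassini and nucleosynthesis limits, the post-Newtonian parameter is confined to $-6.2\times10^{-7}<\beta_{\rm PPN}-1<2.2\times10^{-7}$.

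Keywords: inflationary cosmology; scalar-tensor gravity; isocurvature perturbations; post-Newtonian parameters

## I. INTRODUCTION

Inflation is a sensitive test of a massless dilaton. Let $\alpha$ be the strength of the dilaton's coupling to matter and $\beta$ the derivative of that strength. For $\beta>0$ the expansion drives the theory toward general relativity [1,2]. For $\beta<0$ it drives the theory away and amplifies the dilaton's quantum fluctuations.

Later epochs constrain the present strength $\alpha_0$ well, but $\beta$ poorly. In the normalization of §II, the Cassini experiment gives $|\alpha_0|<2.5\times10^{-3}$ [3], and binary pulsars give $\beta\gtrsim-2.2$ [4,5]. The acoustic peaks of the cosmic microwave background (CMB) and baryon acoustic oscillations give $|\alpha_0|<0.013\,e^{-9.7\beta}$ for $0<\beta<0.2$ [6]. Nucleosynthesis is restrictive for $\beta\gtrsim1/4$ [7].

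Inflationary perturbations in these theories were computed by Starobinsky and Yokoyama [8] and by García-Bellido and Wands [9], who noted how difficult model-independent bounds are to obtain. Chiba, Sugiyama and Yokoyama (CSY) [10] treated both signs of $\beta$ for the inflaton potential $m^2\sigma^2/2$. For a spectral index of at least $0.9$, their numerical fit is

$$
9.0\times10^{-3}\log_{10}\frac{\alpha_0}{0.022}-0.015\le\beta\le-8.9\times10^{-3}\log_{10}\frac{\alpha_0}{0.022}+0.0053 . \tag{1.1}
$$

This result has two limitations. It rests on a potential that, in general relativity, is now excluded [11]. It also disappears as $\alpha_0\to0$.

Subsequent work on negative $\beta$, or on the equivalent curvature coupling $\xi=\beta$, has likewise used specified histories. Tsujikawa and Yajima [12] constrained $\xi$ together with the initial field value. Glavan, Prokopec and van der Woude [13] found excessive backreaction for $\xi\lesssim-0.057$ after about 66 e-folds. Chakraborty, Maiti and Maity [14] used induced gravitational waves, obtaining limits that depend strongly on an assumed constant equation of state during reheating. Anson, Babichev and Ramazanov [15] showed that vacuum fluctuations in de Sitter space destabilize the model of spontaneous scalarization.

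In this paper we remove both limitations of (1.1). The main tool is an exact, optimal bound on how far the dilaton moves, valid for an arbitrary time-dependent equation of state. It gives constraints on both signs of $\beta$ in which the inflationary model enters through the single scale $H_*$.

In §II we prove the bound. In §III we apply it to perturbations, and in §IV we follow them after inflation. The constraints are derived in §V and summarized in §VI. Two estimates are proved in the appendices.

## II. BACKGROUND FIELD EQUATIONS

### A. Scalar-tensor theories of gravitation

We set $8\pi G=1$ and use the Einstein frame action

$$
S=\int d^4x\sqrt{-g}\left[\tfrac12{\cal R}-\tfrac12(\partial\varphi)^2\right]+S_m\left[e^{2a(\varphi)}g_{ab}\right], \tag{2.1}
$$

where $S_m$ contains the inflaton and all other matter. As in [10],

$$
\alpha=\frac{da}{d\varphi},\qquad \beta=\frac{d\alpha}{d\varphi}. \tag{2.2}
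$$

The parameters of [4–7] are $\alpha_D=\sqrt2\,\alpha$ and $\beta_D=2\beta$. By the quadratic coupling we mean $\alpha=\beta\varphi$ with constant $\beta$. The parametrized post-Newtonian (PPN) parameters are

$$
1-\gamma_{\rm PPN}=\frac{4\alpha_0^2}{1+2\alpha_0^2},\qquad
\beta_{\rm PPN}-1=\frac{2\alpha_0^2\beta_0}{(1+2\alpha_0^2)^2}. \tag{2.3}
$$

At two standard deviations, the Cassini result $\gamma_{\rm PPN}-1=(2.1\pm2.3)\times10^{-5}$ gives

$$
|\alpha_0|\le2.5\times10^{-3}. \tag{2.4}
$$

### B. Background equations

For an expanding flat universe with scale factor $R(t)$,

$$
3H^2=\rho+\tfrac12\dot\varphi^2,\qquad -2\dot H=\rho+p+\dot\varphi^2,\qquad \ddot\varphi+3H\dot\varphi=-\alpha(\rho-3p). \tag{2.5}
$$

A prime denotes $d/dN$, with $N=\ln R$. We assume that $\epsilon=-H'/H$ is piecewise continuous and non-negative. The first two equations give $\rho-3p=H^2[6(2-\epsilon)+\varphi'^2]$, so

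$$
\varphi''+(3-\epsilon)\varphi'=-\alpha\left[6(2-\epsilon)+\varphi'^2\right]. \tag{2.6}
$$

On an interval $[N_1,N_2]$ where $\alpha\ne0$, define

$$
v=-\frac{\varphi'}{6\alpha},\qquad \tau=\int_{N_1}^{N_2}v\,dN. \tag{2.7}
$$

Then $\varphi(N_2)$ is obtained from $\varphi(N_1)$ by running the gradient flow $d\varphi/d\tau=-6\alpha(\varphi)$ for a time $\tau$. Substitution in (2.6) gives

$$
v'=(2-\epsilon)-(3-\epsilon)v+Xv^2,\qquad X\equiv6(\alpha^2+\beta). \tag{2.8}
$$

Let $E=R^2H$, so that $E'=(2-\epsilon)E$. Equation (2.8) becomes

$$
\left[E(1-v)\right]'=E\,v\,(1-Xv). \tag{2.9}
$$

This identity is exact, and the equation of state no longer appears in it.

### C. Bounds on the flow time

Our main case is $p\le\rho/3$, the condition also used to bound the number of observable e-folds [16]. An oscillating inflaton violates it briefly, so we define

$$
\delta(N)=\max_{N_1\le\tilde N\le N}\frac{E(\tilde N)}{E(N)}-1,\qquad {\cal D}=\int_{N_1}^{N_2}\delta\,dN. \tag{2.10}
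$$

If $p\le\rho/3$ throughout, we instead set $\delta={\cal D}=0$.

**Lower bound.** Suppose that $X\ge x$ for a constant $x<1$, that $1+x\delta>0$, and that $v_1\ge0$. Then $v\ge-\delta$, and

$$
\tau\ge\frac\lambda2\ln\frac{E_2(1-\lambda)}{E_1(1-\hat v_1)}-{\cal D},\qquad
\lambda=\frac4{3+\sqrt{9-8x}},\quad \hat v=\min(v,\lambda). \tag{2.11}
$$

**Upper bound.** Suppose that $X\le\bar x$ for a constant $\bar x<1$, and that $v_1<1$. Then $v<1$, and

$$
\tau\le\frac\mu2\ln\frac{R_2E_2(1-v_2)}{R_1E_1(1-v_1)},\qquad \mu=\frac1{1+\sqrt{1-\bar x}}. \tag{2.12}
$$

When both sets of conditions hold, $v$ is bounded. Since $(\ln|\alpha|)'=-6\beta v$, it is then enough to assume $\alpha\neq0$ initially.

We first prove $v\ge-\delta$. Equation (2.8) can be written as

$$
v'=\frac{\rho-3p}{6H^2}-(3-\epsilon-6\beta v)\,v ,
$$

so $v$ remains non-negative if $p\le\rho/3$. Otherwise, suppose that $v$ vanishes at $N_a$ and is negative afterwards. There $1-Xv\ge1-xv$. While $1-xv>0$, Eq. (2.9) makes $E(1-v)$ decrease, so $1-v\le E(N_a)/E\le1+\delta$. This in turn gives $1-xv\ge\min(1,1+x\delta)>0$. By continuity, both statements persist as long as $v$ is negative.

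Now let $\Lambda=\ln[E(1-\hat v)]$. The number $\lambda\in(0,1)$ solves $x\lambda^2-3\lambda+2=0$, which is equivalent to $(1-x\lambda)/(1-\lambda)=2/\lambda$. Also, $(1-xv)/(1-v)$ increases with $v$ because $x<1$. Hence, almost everywhere,

$$
\begin{aligned}
v\ge\lambda:&\quad \Lambda'=2-\epsilon\le2\le 2v/\lambda,\\
0\le v<\lambda:&\quad \Lambda'=v\,\frac{1-Xv}{1-v}\le v\,\frac{1-x\lambda}{1-\lambda}=2v/\lambda,\\
v<0:&\quad \Lambda'=v\,\frac{1-Xv}{1-v}\le0\le2(v+\delta)/\lambda .
\end{aligned}
$$

Integrating $\Lambda'\le2(v+\delta)/\lambda$ and using $\hat v_2\le\lambda$ proves (2.11).

For the upper bound, $v'=X-1<0$ at $v=1$, so $v$ stays below one. Using (2.9) and $\bar x=2/\mu-1/\mu^2$, we have

$$
\left(\ln[RE(1-v)]\right)'\ge1+\frac{v(1-\bar xv)}{1-v}=\frac{2v}\mu+\frac{(1-v/\mu)^2}{1-v}\ge\frac{2v}\mu .
$$

Integration proves (2.12).

Let $t_*$ be the time during inflation at which $R_*H_*=R_0H_0$, and put $L=\ln(H_*/H_0)$. Then $E_0/E_*=R_0/R_*=e^L$. The flow time from $t_*$ to the present therefore obeys

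$$
\boxed{\ \frac\lambda2\left[L+\ln(1-\lambda)\right]-{\cal D}\ \le\ \tau\ \le\ \mu\left[L+\frac12\ln\frac{1-v_0}{1-v_*}\right].\ } \tag{2.13}
$$

For small $X$ and large $L$, this places $\tau$ between $L/3$ and $L/2$.

Both coefficients of $L$ are optimal. To see this, take the quadratic coupling with $\alpha\to0$, so that $X=x=\bar x$.

- A de Sitter stage of $L/2$ e-folds with $v=\lambda$ contributes $\lambda L/2$. A following radiation stage of $L/2$ e-folds has $v'=-v(1-xv)$ and adds at most the constant $\int_0^\lambda dv/(1-xv)$.
- The history $\epsilon=1$ has the solution $v=\mu$, for which $\tau=\mu L$.

## III. LINEAR PERTURBATIONS

### A. Basic equations

In §§III and IV we take the quadratic coupling with $\beta<0$ and expand about $\varphi=0$. A homogeneous value allowed by (2.4) is part of the first-order field. The metric and the inflaton respond to $\varphi$ only at second order, so $\varphi$ is a pure isocurvature mode. It obeys $\Box\varphi=\beta{\cal R}\varphi$, or

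$$
\varphi_k''+(3-\epsilon)\varphi_k'+\left[\frac{k^2}{R^2H^2}+6\beta(2-\epsilon)\right]\varphi_k=0 . \tag{3.1}
$$

### B. Long wavelength perturbations

Let $U$ be a solution with $k=0$, and write $U'=-6\beta vU$. Then $v$ obeys (2.8) with $X=x=6\beta$. Define

$$
\nu=3|\beta|\lambda=\frac{\sqrt{9+48|\beta|}-3}4,\qquad\text{so that}\qquad|\beta|=\frac{\nu(3+2\nu)}6 . \tag{3.2}
$$

For $0\le v_1<1$ and $6|\beta|\delta<1$, Eq. (2.11) gives

$$
\frac{U_2}{U_1}\ge e^{-6|\beta|{\cal D}}\left[\frac{E_2(1-\lambda)}{E_1(1-\hat v_1)}\right]^\nu . \tag{3.3}
$$

To control gradients, write the solution with the same initial data and $k\ne0$ as $Ug_k$. In conformal time $\eta$, with $z=RU$, Eq. (3.1) becomes

$$
g_k(\eta)=1-k^2\int_{\eta_1}^\eta d\eta_a\int_{\eta_1}^{\eta_a}d\eta_b\,\frac{z^2(\eta_b)}{z^2(\eta_a)}\,g_k(\eta_b). \tag{3.4}
$$

The function $z$ increases, because $z'/z=1+6|\beta|v>0$. While $g_k\ge0$, Eq. (3.4) gives $g_k\le1$, and inserting this bound on the right gives

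$$
1-\tfrac12k^2(\eta-\eta_1)^2\le g_k\le1 . \tag{3.5}
$$

This holds as long as the left side is positive.

### C. Quantum fluctuations

Define spectra by $\langle\varphi^2\rangle=\int{\cal P}_\varphi\,dk/k$. Suppose that a mode starts in the Bunch–Davies vacuum [17] and exits the horizon at Hubble rate $H_k$. At a time $t_1$ a few e-folds later, it is in the growing solution $v=\lambda$. To leading order in slow roll,

$$
{\cal P}_\varphi^{1/2}(k,t_1)=\frac{H_k}{2\pi}\,\frac{\Gamma(\frac32+2\nu)}{\Gamma(\frac32)}\left(\frac{4E_1H_k}{k^2}\right)^\nu . \tag{3.6}
$$

The ratio of gamma functions exceeds one. Slow roll is needed only around horizon exit.

For a general homogeneous and isotropic state we use the commutator. Choose $U=1$ and $\dot U=0$ at $t_*$. The operator $\varphi_{\bf k}(t_0)$ equals $Ug_k\varphi_{\bf k}(t_*)$ plus a multiple of $\dot\varphi_{\bf k}(t_*)$. Therefore

$$
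[\varphi_{\bf k}(t_0),\dot\varphi_{\bf k'}^\dagger(t_*)]=iUg_kR_*^{-3}\delta^3({\bf k}-{\bf k}').
$$

The uncertainty relation then gives

$$
{\cal P}_\varphi(k,t_0)\,{\cal P}_{\dot\varphi}(k,t_*)\ge\left(\frac{k^3Ug_k}{4\pi^2R_*^3}\right)^2 , \tag{3.7}
$$

with $Ug_k$ evaluated today. This applies to mixed, squeezed and non-Gaussian states.

## IV. EVOLUTION OF ISOCURVATURE PERTURBATION AFTER INFLATION

### A. The reheating stage

Set $R_0=1$. Let $t_r$ lie after electron–positron annihilation and well before matter–radiation equality, so that $E_r=\sqrt{\Omega_r}H_0$. We consider modes that stay far outside the horizon from $t_1$ to $t_r$, in the sense that $k(\eta_r-\eta_1)\ll1$. By (3.5), their gradients are negligible.

When (3.3) is multiplied by (3.6), $E_1$ cancels. The spectrum ${\cal P}$ in the radiation era obeys

$$
{\cal P}^{1/2}(k)\ge\frac{H_k}{2\pi}\left(\frac{4\sqrt{\Omega_r}\,H_0H_k}{k^2}\right)^\nu e^{-6|\beta|{\cal D}} . \tag{4.1}
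$$

Neither the number of e-folds nor the reheating temperature appears. De Sitter inflation followed immediately by radiation attains (4.1) up to the factor $(1+2\nu)\Gamma(\frac32+2\nu)/\Gamma(\frac32)$, which is about $1.2$ for $\beta=-0.05$.

The size of ${\cal D}$ is easily estimated for an inflaton of mass $m$. To leading order in $H/m$, $\epsilon=3\sin^2mt$. In each half period $\ln E$ falls by $0.8H/m$ and then more than recovers. Thus $\delta\lesssim H/m\propto R^{-3/2}$, and ${\cal D}\lesssim1/3$ if oscillations begin at $H\simeq m/2$. This changes the high-scale bounds on $\beta$ below by about one percent.

### B. The radiation-dominated and later stages

After $t_r$ we use the standard flat cosmology [18], with $H_0=1.44\times10^{-42}$ GeV and $\Omega_r=9.2\times10^{-5}$. We measure $\eta$ from the early radiation era, so that $\eta_0=3.18/H_0$. The quantity $d\ln R/d\ln\eta$ rises from $1$ to $3.18$ today. Hence

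$$
\left(\frac{\tilde\eta}\eta\right)^7\le\frac{R^2(\tilde\eta)}{R^2(\eta)}\le\left(\frac{\tilde\eta}\eta\right)^2\qquad(\tilde\eta\le\eta\le\eta_0). \tag{4.2}
$$

Each mode is its radiation-era amplitude times a transfer function $T_k$, with $T_k(0)=1$. The function $T_0$ is non-decreasing because $v\ge0$. Using (4.2) in (3.4), we obtain

$$
T_0\left(1-\tfrac16k^2\eta^2\right)\le T_k\le T_0\qquad(k\eta\le\sqrt6). \tag{4.3}
$$

## V. SPECTRA OF PERTURBATIONS AND CONSTRAINTS ON PPN PARAMETERS

### A. General remark on assumptions

The numbers below assume $-\rho\le p\le\rho/3$ after $t_*$, so that ${\cal D}=0$. An oscillating inflaton is represented by its mean pressure [19]. A prolonged stage stiffer than radiation is not covered.

We also assume that our Hubble volume, including the dilaton, is weakly perturbed. For the vacuum bound, inflation must begin a few e-folds before $t_*$, so that (3.6) holds for $k\ge H_0/10$. In our units $\ln H_*=L-138.68$.

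### B. The CMB quadrupole

The dilaton's effect on the curvature perturbation depends on the inflaton potential, so we do not use it. Instead we use the gravitational waves sourced by dilaton gradients, an effect studied for specified reheating models in [14]. They obey

$$
R^{-2}\partial_\eta(R^2\partial_\eta h_{ij})-\nabla^2h_{ij}=2\,[\partial_i\varphi\,\partial_j\varphi]^{TT},
$$

where $TT$ denotes the transverse traceless part. They produce the anisotropy $\Delta T/T=-\frac12\int n^in^j\partial_\eta h_{ij}\,d\eta$ along the line of sight [20].

This contribution is uncorrelated with scalar and vector modes, by statistical homogeneity and isotropy. It is also uncorrelated with terms linear in the Gaussian vacuum fluctuations. Its variance therefore adds to theirs, and it is independent of the homogeneous value of $\varphi$.

Waves sourced before $t_r$ are negligible. The dilaton has not yet been amplified near horizon exit, and its gradients are small from then until $t_r$.

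Let $Q$ be the rms quadrupole of $\Delta T/T$. Appendix A shows that

$$
Q\ge2.8\times10^{-3}\min_{0.32\le k\eta_0\le2}{\cal P}(k). \tag{5.1}
$$

We require $Q\le10^{-5}$. This is $27\,\mu$K, one and a half times the COBE normalization [21]. It follows that ${\cal P}^{1/2}\le0.06$ somewhere in this band.

### C. Brans–Dicke theory

For $\beta=0$ the flow gives $a_*-a_0=6\alpha_0^2\tau$, and the measured gravitational constant is proportional to $e^{2a}$. To leading order in $\alpha_0^2$ and $1/L$, Eq. (2.13) gives

$$
4\alpha_0^2L\le\ln(G_*/G_0)\le6\alpha_0^2L .
$$

With (2.4) and $L\le130$, the gravitational constant has changed by at most about $0.5\%$ since $t_*$.

### D. Theories with negative $\beta$

Throughout the band in (5.1), $H_k\ge H_*$ and $4\sqrt{\Omega_r}H_0^2/k^2\ge\sqrt{\Omega_r}(H_0\eta_0)^2>e^{-2.4}$. Equation (4.1) therefore requires $(H_*/2\pi)\,e^{\nu(L-2.4)}\le0.06$, that is,

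$$
\boxed{\ \beta\ge-\frac{\nu_m(3+2\nu_m)}6,\qquad \nu_m=\frac{137.7-L}{L-2.4}.\ } \tag{5.2}
$$

For $H_*=10^{13}$ GeV this gives $\beta>-0.049$, more than forty times stronger than the pulsar limit. It holds for every background value $\alpha_0$ allowed by (2.4), including zero.

Our criterion is a ceiling on a variance, not a likelihood analysis, but the result depends only logarithmically on it. Allowing a quadrupole ten times larger moves the bound to about $-0.054$.

For comparison with CSY, take $H_*=10^{14}$ GeV, roughly the scale of their model. Then (5.2) gives $\beta>-0.038$, which is stronger than (1.1) for $\alpha_0<6\times10^{-5}$. For larger $\alpha_0$ their model-specific limit remains tighter, reaching $-0.024$ at the Cassini bound.

Spontaneous scalarization of neutron stars occurs for $\beta\lesssim-2$ [4], that is, for $\nu\gtrsim1.81$. Equation (5.2) excludes this range whenever $L>50.6$, and hence for any inflationary energy scale $\rho_*^{1/4}\ge0.3$ GeV. Above that scale, the instability found in [15] cannot be avoided by any history in our class.

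We can also drop the vacuum assumption. The conformal time from $t_*$ to today is about $H_0^{-1}+\eta_0$, and we assume that it is below $5/H_0$. Then (3.5) gives $g_k\ge1/2$ for $k\le H_0/5$. Since $\lambda<2/3$, Eq. (3.3) gives $U\ge(e^L/3)^\nu$.

Inflation at $t_*$ requires $\epsilon<1$, which limits the kinetic energy of these modes to $\langle\dot\varphi^2\rangle_*\le2H_*^2$. Equation (3.7) and the Cauchy–Schwarz inequality give

$$
\sqrt{\langle\varphi^2\rangle_0\,\langle\dot\varphi^2\rangle_*}\ \ge\int_0^{H_0/5}\frac{dk}k\,\frac{k^3U}{8\pi^2R_*^3}=\frac{H_*^3U}{3000\pi^2}.
$$

The locally measured coupling therefore satisfies

$$
\langle\alpha_0^2\rangle^{1/2}\ge2.38\times10^{-5}\,|\beta|\,H_*^2\,(e^L/3)^\nu . \tag{5.3}
$$

We require this rms value to respect (2.4). For $|\beta|\ge0.11$ that implies $H_*^2(e^L/3)^\nu<10^3$, or

$$
\nu<\frac{284.3-2L}{L-1.1}. \tag{5.4}
$$

For $H_*=10^{13}$ GeV we obtain $\beta>-0.15$ in every homogeneous and isotropic state compatible with inflation.

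### E. Theories with positive $\beta$

Consider any coupling function with $\beta(\varphi)\ge\beta_->0$ and $\alpha^2+\beta<1/6$ along the trajectory, and let $0\le v_*<1$. Since $d\ln|\alpha|/d\tau=-6\beta$, Eq. (2.13) with $x=6\beta_-$ gives

$$
|\alpha_0|\le|\alpha_*|\left[(1-\lambda)\frac{H_*}{H_0}\right]^{-3\beta_-\lambda}. \tag{5.5}
$$

This holds in the full nonlinear background theory. The exponent $3\beta_-\lambda\ge2\beta_-$ is optimal.

For the quadratic coupling, Appendix B allows either direction of initial motion, as well as oscillations through $\varphi=0$. Under the weak slow-roll conditions $\epsilon_*\le0.1$ and $8\alpha_*^2\le0.1$, it gives

$$
|\alpha_0|\le
\begin{cases}
0.17\,(H_0/H_*)^{2\beta}, & 0<\beta\le0.05,\\[2pt]
0.29\,(H_0/H_*)^{0.1}, & 0.05\le\beta\le1/4 .
\end{cases} \tag{5.6}
$$

The upper branch of (1.1) can be written as $\alpha_0\le0.09\,e^{-259\beta}$. At $H_*=10^{14}$ GeV, the first line of (5.6) reads $|\alpha_0|\le0.17\,e^{-257\beta}$. The slope fitted by CSY is thus $2\ln(H_*/H_0)$, and their constraint extends to arbitrary potentials at the cost of a factor of about two in $\alpha_0$.

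For $H_*=10^{13}$ GeV, Eq. (5.6) is stronger than Cassini when $\beta>0.017$. It gives $|\alpha_0|<10^{-6}$ for $0.05\le\beta\le1/4$.

### F. PPN parameters

For the quadratic coupling with $\beta<0$, Eqs. (2.3) and (2.4) give $\beta_{\rm PPN}-1\ge1.25\times10^{-5}\beta$, which is bounded below by (5.2).

For $0<\beta\le0.05$ we have

$$
\beta_{\rm PPN}-1\le2\beta\,\min\left[6.25\times10^{-6},\ 0.17^2e^{-4\beta L}\right]<\frac{2.7\times10^{-5}}L ,
$$

because the middle expression is largest where its two entries agree, at $\beta=2.11/L$. For $0.05\le\beta\le1/4$, Eq. (5.6) gives $\beta_{\rm PPN}-1\le0.043\,e^{-0.2L}$, which is smaller for $L\ge60$.

The remaining range is covered by Damour and Pichon [7]. For $\beta_D\gtrsim0.5$, nucleosynthesis requires $\alpha_D^2\lesssim10^{-6.5}\beta_D^{-1}(\Omega_mh^2/0.15)^{-3/2}$. This means $\beta_{\rm PPN}-1\lesssim1.7\times10^{-7}$.

The table evaluates these formulas.

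| $H_*$ (GeV) | $L$ | Vacuum state, (5.2) | General state, (5.4) | Range of $10^7(\beta_{\rm PPN}-1)$, vacuum state |
|---|---|---|---|---|
| $10^{13}$ | 126.3 | $\beta>-0.049$ | $\beta>-0.15$ | $(-6.2,\ 2.2)$ |
| $10^{8}$ | 114.8 | $\beta>-0.12$ | $\beta>-0.32$ | $(-15,\ 2.4)$ |
| $1$ | 96.3 | $\beta>-0.29$ | $\beta>-0.79$ | $(-37,\ 2.9)$ |
| $10^{-14}$ | 64.1 | $\beta>-1.1$ | $\beta>-3.3$ | $(-140,\ 4.3)$ |

The orbit of Mercury gives $\beta_{\rm PPN}-1=(-1.6\pm1.8)\times10^{-5}$ [22]. The interval in the first row is about eighty times narrower than the corresponding two-standard-deviation interval.

## VI. SUMMARY

The identity (2.9) bounds the total motion of the dilaton in terms of $H_*/H_0$, with optimal coefficients, for histories no stiffer than radiation. Inflationary constraints on the dilaton therefore need neither an inflaton potential nor a reheating model.

For positive $\beta$, the attraction toward general relativity has a guaranteed minimum strength, which explains and extends the numerical constraint of CSY. For negative $\beta$, fluctuations have a guaranteed minimum amplification. The resulting bound on $\beta$ survives at $\alpha_0=0$, and a weaker bound survives a change of quantum state. Within these histories, a measurement of $|\beta_{\rm PPN}-1|\gtrsim10^{-6}$ would rule out the combination of a massless, quadratically coupled dilaton and vacuum-state inflation at $H_*\ge10^{13}$ GeV.

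## APPENDIX A: LOWER BOUND ON THE QUADRUPOLE

Two dilaton modes ${\bf k}_1,{\bf k}_2$ source a wave of momentum ${\bf q}={\bf k}_1+{\bf k}_2$. Let $k_\perp$ be the size of the component of ${\bf k}_1$ transverse to ${\bf q}$. The tensor $e_{ij}=-[k_{1i}k_{2j}]^{TT}$ has $e_{ij}e_{ij}=k_\perp^4/2$. Per unit product of mode amplitudes, the wave is $2e_{ij}\,y(\eta)e^{i{\bf q}\cdot{\bf x}}$, where

$$
\partial_\eta(R^2\partial_\eta y)=R^2\left(T_{k_1}T_{k_2}-q^2y\right),\qquad y(0)=\partial_\eta y(0)=0. \tag{A1}
$$

The quadrupole part of $e_{ij}n^in^je^{ir{\bf q}\cdot{\bf n}}$ is $e_{ij}n^in^jW(qr)$, with

$$
W(b)=\frac{15}{16}\int_{-1}^1(1-t^2)^2\cos bt\,dt\ \ge\ 1-\frac{b^2}{14}.
$$

The sky average of $(e_{ij}n^in^j)^2$ is $k_\perp^4/15$. Including the two Wick contractions gives

$$
Q^2\ge\frac2{15}\int\frac{d^3k_1\,d^3k_2}{(4\pi)^2k_1^3k_2^3}\,{\cal P}(k_1){\cal P}(k_2)\,k_\perp^4I^2,\qquad
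I=\int_{\eta_d}^{\eta_0}d\eta\,(\partial_\eta y)\,W\big(q(\eta_0-\eta)\big), \tag{A2}
$$

where $\eta_d\simeq0.02\,\eta_0$ is the time of decoupling.

The integrand is non-negative, so we may restrict the domain. Put ${\bf s}=({\bf k}_1-{\bf k}_2)/2$ and $s_c=1.3/\eta_0$, and keep $s_c/2\le s\le s_c$ and $q\le s$. In this region,

$$
0.325\le k_i\eta_0\le1.95,\qquad k_1k_2\le\tfrac54s^2,\qquad k_1^2+k_2^2+q^2=2s^2+\tfrac32q^2<6/\eta_0^2 .
$$

While $y\ge0$, the bracket on the right of (A1) is at most $T_0^2$. Two integrations with (4.2) give $y\le T_0^2\eta^2/6$. Equation (4.3) then gives

$$
T_{k_1}T_{k_2}-q^2y\ge T_0^2\left[1-\tfrac16(k_1^2+k_2^2+q^2)\eta^2\right]\ge1-\frac{\eta^2}{\eta_0^2}.
$$

This keeps $y$ increasing, so the estimates hold up to $\eta_0$. The other side of (4.2) yields

$$
\partial_\eta y\ge\int_0^\eta\left(\frac{\tilde\eta}\eta\right)^7\left(1-\frac{\tilde\eta^2}{\eta_0^2}\right)d\tilde\eta=\frac\eta8-\frac{\eta^3}{10\eta_0^2}.
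$$

The integral of the right side from $\eta_d$ to $\eta_0$ exceeds $0.0374\,\eta_0^2$. Since $W\ge0.879$, we have $I\ge0.032\,\eta_0^2$.

Finally, $d^3k_1d^3k_2=d^3s\,d^3q$, and the angular mean of $k_\perp^4$ is $8s^4/15$. With ${\cal P}_m$ the minimum of ${\cal P}$ on the band,

$$
Q^2\ge\frac2{15}\cdot\frac8{15}\left(\frac45\right)^3{\cal P}_m^2\,(0.032\,\eta_0^2)^2\int_{s_c/2}^{s_c}\frac{s^3}3\,ds
=\left(\frac4{75}\times1.3^2\times0.032\,{\cal P}_m\right)^2 .
$$

This proves (5.1).

## APPENDIX B: POSITIVE $\beta$ WITH GENERAL INITIAL VELOCITY

Let $\alpha=\beta\varphi$ with $0<\beta\le1/4$. Define

$$
\theta=\tfrac12(1-3p/\rho)\in[0,2],\qquad \Omega=1-\varphi'^2/6 .
$$

Equations (2.5) give $3-\epsilon=\Omega(1+\theta)$ and the Damour–Nordtvedt equation [1],

$$
\varphi''=-\Omega\left[(1+\theta)\varphi'+6\theta\alpha\right].
$$

Introduce $u=\sqrt6\,{\rm artanh}(\varphi'/\sqrt6)$, $Y=\varphi+u$ and $r=\varphi'/u$, with $r=1$ at $u=0$. Since $\tanh b\le b\le\sinh b$ for $b\ge0$, we have $\sqrt\Omega\le r\le1$. It follows that $2-\epsilon\le\Omega\theta\le r\theta$. The exact equations of motion are

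$$
\varphi'=r(Y-\varphi),\qquad Y'=-\theta\left[rY+(6\beta-r)\varphi\right]. \tag{B1}
$$

Set $n=\min(2\beta,0.1)$, $c=1-2n$ and $M=\max(|\varphi|,|Y|/c)$. Suppose for the moment that $r\ge0.873$. Then

$$
r(3n-2n^2)\le6\beta\le1.72\,r\le r(2-3n+2n^2),
$$

which implies $|6\beta-r|\le rc(1-n)$. Equations (B1) now give

$$
\begin{aligned}
M=|\varphi|:&\quad(\ln|\varphi|)'\le-r(1-c)\le-nr\theta,\\
M=|Y|/c:&\quad(\ln|Y|)'\le-\theta\left[r-|6\beta-r|/c\right]\le-nr\theta .
\end{aligned}
$$

Thus $M$ is non-increasing, and $(\ln M)'\le-n(2-\epsilon)$ almost everywhere.

It remains to verify the condition on $r$. The assumptions at $t_*$ give $|\alpha_*|\le0.112$ and $\varphi_*'^2\le2\epsilon_*\le0.2$. Hence $|u_*|\le0.453$, and

$$
\beta M_*\le\frac{0.112+0.453\,\beta}{0.8}\le0.282 . \tag{B2}
$$

Because $u'=-(1+\theta)\varphi'-6\theta\alpha$, the speed decreases whenever $|\varphi'|>4|\alpha|$. As long as $M\le M_*$, therefore, $|\varphi'|\le1.13$ and $r\ge\sqrt\Omega>0.887$. By continuity $r$ never reaches $0.873$.

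Integration gives $|\alpha_0|\le\beta M_*e^{-nL}$. Together with (B2), this proves (5.6).
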